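\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Products of random matrices and Gram--Schmidt lengths]
{Determinantal eigenvalues of matrix products from Gram--Schmidt lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Adhikari, Reddy, Reddy and Saha that
three kinds of products have determinantal eigenvalues: products of Ginibre
matrices and their inverses, of rectangular Gaussian matrices, and of truncated
unitary matrices and their inverses. The eigenvalue law of a bi-unitarily
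invariant matrix is the law of its Gram--Schmidt lengths, given random phases
and reweighted by a Vandermonde factor. These lengths multiply when independent
matrices are multiplied, so each theorem reduces to a product of independent
scalars. Neither the generalized Schur decomposition nor the spherical
transform is needed.
\end{abstract}

\maketitle

\section{Introduction and Main results}

In this article we find the joint law of the eigenvalues of several products of
random matrices by applying the Gram--Schmidt process to their columns. The
three theorems below are known. Our contribution is one short, elementary
argument that proves all of them.

Ginibre \cite{Gin} found the eigenvalue density of a square matrix with
independent standard complex Gaussian entries, now called a \emph{Ginibre
matrix}. It is a squared Vandermonde determinant times a product of one-point
weights, and hence it is determinantal.

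\.{Z}yczkowski and Sommers \cite{ZS} obtained a density of the same shape for a
square block of a Haar unitary matrix. Krishnapur \cite{Kri} did so for the
quotient of two independent Ginibre matrices.

Osborn \cite{Osb} treated a product of two rectangular Gaussian matrices, and
Akemann and Burda \cite{AB} a product of any number of Ginibre matrices.

Adhikari, Reddy, Reddy and Saha \cite{ARRS} extended all these results. Their
first theorem allows any of the Ginibre factors to be inverted. Throughout,
$\Delta(z)=\prod_{i<j}(z_i-z_j)$, eigenvalues are listed in uniformly random
order, and densities are taken with respect to Lebesgue measure.

\begin{theorem}\label{thm:ginibre}
Let $A_1,\dots,A_k$ be independent $n\times n$ Ginibre matrices and let
$\epsilon_1,\dots,\epsilon_k\in\{1,-1\}$. The eigenvalues of
$A=A_1^{\epsilon_1}\cdots A_k^{\epsilon_k}$ form a determinantal point process.
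Their joint density is proportional to
\begin{equation}\label{eq:density}
|\Delta(z)|^2\prod_{j=1}^n\omega(z_j),
\end{equation}
where
\[
\omega(z)\,dz=\int_{x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}=z}\
\prod_{i=1}^k|x_i|^{(1-\epsilon_i)(n-1)}e^{-|x_i|^2}\,dx_i .
\]
\end{theorem}

The last formula means that $\omega(z)\,dz$ is the image of the measure on the
right under the map $x\mapsto x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}$ from
$(\C\setminus\{0\})^k$ to $\C$. Fixing $x_2,\dots,x_k$ shows that this image has
a density, and that the density depends only on $|z|$.

The second theorem concerns rectangular factors.

\begin{theorem}\label{thm:rect}
Let $A_1,\dots,A_k$ be independent matrices with independent standard complex
Gaussian entries, where $A_i$ has size $n_i\times n_{i+1}$ and
$n_{k+1}=n_1=\min_i n_i$. The eigenvalues of $A=A_1\cdots A_k$ form a
determinantal point process. Their joint density is proportional to
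\eqref{eq:density} with $n=n_1$ and
\[
\omega(z)\,dz=\int_{x_1\cdots x_k=z}\
\prod_{i=1}^k|x_i|^{2(n_i-n_1)}e^{-|x_i|^2}\,dx_i .
\]
\end{theorem}

The third concerns truncated unitary factors.

\begin{theorem}\label{thm:unitary}
Let $U_1,\dots,U_k$ be independent Haar unitary matrices of orders
$n_1,\dots,n_k>m$, let $A_i$ be the upper left $m\times m$ block of $U_i$, and
let $\epsilon_1,\dots,\epsilon_k\in\{1,-1\}$. The eigenvalues of
$A=A_1^{\epsilon_1}\cdots A_k^{\epsilon_k}$ form a determinantal point process.
Their joint density is proportional to \eqref{eq:density} with $n=m$ and
\[
\omega(z)\,dz=\int_{x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}=z}\
\prod_{i=1}^k|x_i|^{(1-\epsilon_i)(m-1)}(1-|x_i|^2)^{n_i-m-1}
\mathbf 1_{\{|x_i|<1\}}\,dx_i .
\]
\end{theorem}

We know of two earlier methods of proof. The first, used in \cite{AB,ARRS,IK},
triangularizes all $k$ factors at once by the generalized Schur decomposition
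and computes the Jacobian of this change of variables. In \cite{ARRS}, inverted
and rectangular factors require further Jacobians, and truncated factors require
repeated use of the co-area formula on submanifolds of the unitary group.

The second method is due to Kieburg and K\"osters \cite{KK1,KK2}, and is the
closest to ours. They start from the singular value densities of the factors and
compute their spherical transforms by the Gelfand--Naimark formula. They then
apply the multiplication and uniqueness theorems for that transform, and return
to eigenvalues through a transform relating the two kinds of densities. Their
matrices are assumed to have densities, which fails in
Theorem~\ref{thm:unitary} when $n_i<2m$.

The proof given here uses no singular value density and no integral transform.
Its only matrix changes of variables are the ordinary QR and Schur
decompositions of one matrix. They enter in a single lemma,
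Lemma~\ref{lem:main}, in which no product appears. Products, inverses,
rectangular shapes and truncations are then handled by the rule that the
diagonals of triangular matrices multiply.

The ingredients have a history. For matrices with a density,
Lemma~\ref{lem:main} is a probabilistic reading of the link in \cite{KK1}
between the eigenvalue density and the Harish transform. Its weight also arises
as a Jacobian in the co-area computation of Dedieu and Shub \cite{DS} over
invariant flags. The Gaussian case of Lemma~\ref{lem:rules} is Bartlett's
decomposition, and the product rule there is a standard tool for Lyapunov
exponents; see Newman \cite{New}. The beta laws of Section~\ref{sec:unitary},
and the device of comparing a truncation with a Gaussian matrix, appear in
Reddy \cite{Red}. What we add is the observation that these facts, put together,
already prove the three theorems.

The densities are derived in Sections~\ref{sec:ginibre}, \ref{sec:rect}
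and~\ref{sec:unitary}, one theorem to a section. Section~\ref{sec:kernels} reads
off the determinantal structure and the kernels. Section~\ref{sec:appendix}
proves the two classical integration formulas stated below. We close this
section with the tools.

\medskip
\noindent{\bf Gram--Schmidt lengths:}
Let $Y$ be an $N\times n$ matrix with $N\ge n$. Write $h_j(Y)$ for the distance
from its $j$-th column to the span of the earlier columns. If $U$ is unitary and
$R$ is invertible and upper triangular, then
\begin{equation}\label{eq:h}
h_j(UY)=h_j(Y),\qquad h_j(YR)=h_j(Y)\,|R_{jj}|,\qquad h_j(R)=|R_{jj}|.
\end{equation}
All the $h_j(Y)$ are positive exactly when $Y$ has rank $n$, and they are
continuous at such $Y$. For a random matrix $X$ with $n$ columns we put
\[
\xi(X)=\bigl(\theta_1h_1(X),\dots,\theta_nh_n(X)\bigr),
\]
where the $\theta_j$ are uniform on the unit circle and independent of each
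other and of everything else. A square random matrix $X$ is \emph{isotropic} if
$UXV\eqd X$ for all fixed unitary $U$ and $V$. Inverses of isotropic matrices
are isotropic, and so are products of independent ones.

\medskip
\noindent{\bf QR and Schur decompositions:}
Let $\cM$ be the space of complex $n\times n$ matrices and $\cT$ the subspace of
upper triangular ones. Write $t=(t_1,\dots,t_n)$ for the diagonal of $T\in\cT$.
There are constants $a_n,b_n\in(0,\infty)$ such that, for every Borel function
$H\ge0$ on $\cM$,
\begin{align}
\int_{\cM}H(Y)\,dY&=a_n\int_{\cT}H(T)\prod_{j=1}^n|t_j|^{2(n-j)}\,dT
&&\text{if }H(UY)=H(Y),\label{eq:QR}\\
\int_{\cM}H(Y)\,dY&=b_n\int_{\cT}H(T)\,|\Delta(t)|^2\,dT
&&\text{if }H(UYU^*)=H(Y).\label{eq:Schur}
\end{align}
In each case the condition is to hold for all $Y$ and all unitary $U$.

\section{Product of Ginibre matrices and inverse Ginibre matrices}
\label{sec:ginibre}

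We state two lemmas, deduce Theorem~\ref{thm:ginibre} from them, and prove them
at the end of the section. The first passes from Gram--Schmidt lengths to
eigenvalues. We write $\lambda(X)$ for the vector of eigenvalues of $X$.

\begin{lemma}\label{lem:main}
Let $X$ be an isotropic $n\times n$ matrix that is almost surely invertible, and
let $\xi=\xi(X)$. For every symmetric Borel function $f\ge0$ on $\C^n$,
\begin{equation}\label{eq:main}
\E f(\lambda(X))=\frac{b_n}{a_n}\,
\E\left[f(\xi)\,\frac{|\Delta(\xi)|^2}{\prod_{j=1}^n|\xi_j|^{2(n-j)}}\right].
\end{equation}
In particular, if $\xi_1,\dots,\xi_n$ are independent and $\xi_j$ has density
proportional to $|z|^{2(n-j)}\omega(z)$, then the eigenvalues of $X$ have
density proportional to \eqref{eq:density}.
\end{lemma}

The second lemma computes $\xi$. Vectors are multiplied coordinate by
coordinate.

\begin{lemma}\label{lem:rules}
\textup{(i)} Let $G$ be an $N\times n$ matrix, $N\ge n$, with independent
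standard complex Gaussian entries. Then the $\xi_j(G)$ are independent, and
$\xi_j(G)$ has density proportional to $|x|^{2(N-j)}e^{-|x|^2}$.

\textup{(ii)} Let $X$ and $Y$ be independent, of sizes $p\times q$ and
$q\times n$ with $p,q\ge n$. Suppose that $XV\eqd X$ for every unitary $V$ and
that $Y$ has rank $n$ almost surely. If $X'$ consists of the first $n$ columns
of $X$, then $\xi(XY)\eqd\xi(X')\,\xi(Y)$, with independent factors on the
right.

\textup{(iii)} If $X$ is an isotropic $n\times n$ matrix that is almost surely
invertible, then $\xi(X^{-1})\eqd(1/\xi_n(X),\dots,1/\xi_1(X))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ginibre}]
Put $w_i(x)=e^{-|x|^2}$. By Lemma~\ref{lem:rules}(i), each factor has the
following property, and we use nothing else about it.
\begin{itemize}
\item[$(*)$] $A_i$ is isotropic, the $\xi_j(A_i)$ are independent, and
$\xi_j(A_i)$ has density proportional to $|x|^{2(n-j)}w_i(x)$.
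\end{itemize}
In particular $A$ is well defined, invertible and isotropic. Let
$x_{ij}=\xi_j(A_i)$ if $\epsilon_i=1$, and $x_{ij}=\xi_{n+1-j}(A_i)$ if
$\epsilon_i=-1$. These $kn$ variables are independent, and
Lemma~\ref{lem:rules}(ii) and (iii) give
\[
\xi(A)\eqd\bigl(x_{1j}^{\epsilon_1}\cdots x_{kj}^{\epsilon_k}\bigr)_{j=1}^n .
\]
Since $j-1=-(n-j)+(n-1)$, for either sign the density of $x_{ij}$ is
proportional to
\[
|x^{\epsilon_i}|^{2(n-j)}\cdot|x|^{(1-\epsilon_i)(n-1)}w_i(x).
\]
Multiply these densities over $i$. The first factors combine to $|z|^{2(n-j)}$,
where $z=x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}$, and the rest combine to the
integrand defining $\omega$. So the $\xi_j(A)$ are independent with densities
proportional to $|z|^{2(n-j)}\omega(z)$, and Lemma~\ref{lem:main} gives
\eqref{eq:density}.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
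Suppose first that $X$ has a density $F$ with $F(UYV)=F(Y)$ for all $Y$ and all
unitary $U,V$. Let $\Phi(t)$ be the integral of $F$ over the upper triangular
matrices with diagonal $t$. Formula \eqref{eq:Schur}, applied to
$H(Y)=f(\lambda(Y))F(Y)$, gives
\[
\E f(\lambda(X))=b_n\int_{\C^n} f(t)\,|\Delta(t)|^2\,\Phi(t)\,dt .
\]
Formula \eqref{eq:QR}, applied to $H(Y)=g(h_1(Y),\dots,h_n(Y))F(Y)$ for
arbitrary Borel $g\ge0$, shows that $(h_j(X))_j$ has the law of $(|t_j|)_j$ when
$t$ has density
\[
a_n\prod_{j=1}^n|t_j|^{2(n-j)}\,\Phi(t).
\]
This density depends only on $|t_1|,\dots,|t_n|$, because $F(DT)=F(T)$ for
diagonal unitary $D$. It is therefore the density of $\xi(X)$. Comparing the two
displays proves \eqref{eq:main} in this case.

In general, let $G$ be an independent Ginibre matrix and $s>0$. The matrix
$X+sG$ has density $F(Y)=(\pi s^2)^{-n^2}\E\,e^{-\|Y-X\|^2/s^2}$, where
$\|\cdot\|$ is the Frobenius norm. Since $X$ is isotropic, $F(UYV)=F(Y)$, so
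\eqref{eq:main} holds for $X+sG$. Take $f$ symmetric and continuous, with
compact support in $(\C\setminus\{0\})^n$. Both integrands in \eqref{eq:main}
are then bounded and continuous, and letting $s\to0$ gives \eqref{eq:main} for
$X$. Such $f$ determine a symmetric locally finite measure on
$(\C\setminus\{0\})^n$, so the identity extends to all symmetric Borel $f\ge0$.

For the last assertion, the powers $|z_j|^{2(n-j)}$ in the density of $\xi$
cancel the denominator in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
Products and inverses of independent uniform phases are uniform, so it is enough
to consider the lengths $h_j$.

(i) Given the earlier columns, $h_j(G)$ is the length of the projection of a
standard Gaussian vector onto a fixed subspace of complex dimension $N-j+1$.
Hence the $h_j(G)^2$ are independent gamma variables with shapes $N-j+1$, which
is the claim.

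(ii) Condition on $Y$ and write
$Y=V\left(\begin{smallmatrix}R\\0\end{smallmatrix}\right)$ with $V$ unitary and
$R$ upper triangular. Then $XY=(XV)'R$ has the conditional law of $X'R$. By
\eqref{eq:h}, $h_j(X'R)=h_j(X')h_j(Y)$ for every $j$.

(iii) Let $J$ be the permutation matrix that reverses the coordinates. By the
singular value decomposition, the law of an isotropic matrix is determined by
the law of its singular values. Hence $JX^*\eqd X$. Writing $X=QR$ with $Q$
unitary and $R$ upper triangular, we get
\[
X^{-1}\eqd(JX^*)^{-1}=(QJ)\bigl(J(R^*)^{-1}J\bigr).
\]
The first factor is unitary. The second is upper triangular, and its diagonal
entries have moduli $1/h_n(X),\dots,1/h_1(X)$. Now apply \eqref{eq:h}.
\end{proof}

\section{Product of rectangular matrices}\label{sec:rect}

Lemma~\ref{lem:rules}(ii) already allows rectangular factors, so no new
decomposition is needed.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
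Put $n=n_1$. The matrix $A$ is isotropic, since the law of $A_1$ is unitarily
invariant on the left and that of $A_k$ on the right. Let $A_i'$ be the
$n_i\times n$ Gaussian matrix formed by the first $n$ columns of $A_i$; note
that $A_k'=A_k$. Downward induction on $i$, using Lemma~\ref{lem:rules}(i) and
(ii), shows that $A_i\cdots A_k$ has rank $n$ almost surely and that
\[
\xi(A_i\cdots A_k)\eqd\xi(A_i')\cdots\xi(A_k'),
\]
with independent factors. The coordinates of $\xi(A_i')$ are independent, and
the $j$-th has density proportional to
\[
|x|^{2(n-j)}\cdot|x|^{2(n_i-n)}e^{-|x|^2}.
\]
Multiplying over $i$, we find that the $\xi_j(A)$ are independent with densities
proportional to $|z|^{2(n-j)}\omega(z)$. Lemma~\ref{lem:main} gives
\eqref{eq:density}.
\end{proof}

\section{Product of truncated unitary matrices}\label{sec:unitary}

\begin{remark}
If $n_i<2m$, then $A_i$ has a singular value equal to $1$, so it has no density.
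This case needs no separate treatment, because Lemma~\ref{lem:main} does not
assume one.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
By the proof of Theorem~\ref{thm:ginibre}, it suffices to check $(*)$ with $n=m$
and $w_i(x)=(1-|x|^2)^{n_i-m-1}\mathbf 1_{\{|x|<1\}}$. Isotropy of $A_i$ follows
from the invariance of Haar measure under block diagonal unitary matrices.

Put $N=n_i$. Let $X$ consist of the first $m$ rows of $U_i$, so that $X'=A_i$,
and let $G$ be an independent $N\times m$ standard complex Gaussian matrix. The
rows of $X$ are orthonormal, so $XG$ is an $m\times m$ Ginibre matrix.
Lemma~\ref{lem:rules}(ii) gives $\xi(XG)\eqd\xi(A_i)\,\xi(G)$, with independent
factors. Take moments and use Lemma~\ref{lem:rules}(i) for both $XG$ and $G$.
For all integers $s_1,\dots,s_m\ge0$ we obtain
\[
\E\prod_{j=1}^m h_j(A_i)^{2s_j}
=\prod_{j=1}^m\frac{(m-j+1)_{s_j}}{(N-j+1)_{s_j}},
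\]
where $(a)_s=a(a+1)\cdots(a+s-1)$. These are the joint moments of independent
$\mathrm{Beta}(m-j+1,\,N-m)$ variables. Since $0\le h_j(A_i)\le1$, the moments
determine the law of $(h_j(A_i)^2)_j$. Thus the $\xi_j(A_i)$ are independent
with densities proportional to $|x|^{2(m-j)}w_i(x)$, which is $(*)$.
\end{proof}

\section{Orthogonal polynomials and kernels}\label{sec:kernels}

It remains to see that \eqref{eq:density} is determinantal. We use the following
standard fact \cite[Section 4.5]{HKPV}. If $\varphi_0,\dots,\varphi_{n-1}$ are
orthonormal in $L^2(\C)$, then $n$ points with joint density proportional to
$|\det(\varphi_{r-1}(z_j))_{r,j=1}^n|^2$ form a determinantal process with
kernel $\sum_r\varphi_r(x)\overline{\varphi_r(y)}$.

For $0\le r<n$, the number $\gamma_r=\int|z|^{2r}\omega(z)\,dz$ is finite, since
it normalizes the density of $\xi_{n-r}(A)$. As $\omega$ is radial, the
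functions $\varphi_r(z)=z^r\sqrt{\omega(z)/\gamma_r}$ are orthonormal. By
Vandermonde's formula, $|\det(\varphi_{r-1}(z_j))|^2$ is proportional to
\eqref{eq:density}. Hence, in all three theorems, the eigenvalues are
determinantal with kernel
\[
\mathbb K_n(x,y)=\sqrt{\omega(x)\omega(y)}\,
\sum_{r=0}^{n-1}\frac{(x\bar y)^r}{\gamma_r}
\]
with respect to Lebesgue measure. The definition of $\omega$ splits $\gamma_r$
into $k$ gamma or beta integrals.

\medskip
\noindent{\bf Ginibre and inverse Ginibre factors:} If $p$ of the $\epsilon_i$
equal $1$, then
\[
\gamma_r=\pi^k\,(r!)^p\,((n-1-r)!)^{k-p}.
\]

\noindent{\bf Rectangular factors:}
\[
\gamma_r=\pi^k\prod_{i=1}^k(n_i-n_1+r)!\,.
\]

\noindent{\bf Truncated unitary factors:} With $B$ the beta function,
\[
\gamma_r=\pi^k\prod_{i:\,\epsilon_i=1}B(r+1,n_i-m)
\prod_{i:\,\epsilon_i=-1}B(m-r,n_i-m).
\]

\section{Appendix}\label{sec:appendix}

Formulas \eqref{eq:QR} and \eqref{eq:Schur} are classical. The second is the
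usual route to Ginibre's density for one matrix; see \cite[Section 6.3]{HKPV}.
We include proofs to keep the article self-contained.

\medskip
\noindent{\bf Proof of the QR formula \eqref{eq:QR}:}
We make the columns triangular one at a time. Suppose that the integral has been
reduced to one over matrices whose first $j-1$ columns vanish below the
diagonal, with a weight depending only on those columns. Let $v\in\C^{n-j+1}$ be
the part of column $j$ on and below the diagonal. A unitary matrix acting on the
last $n-j+1$ rows fixes the first $j-1$ columns and preserves Lebesgue measure
on the last $n-j$ columns. So the integral of $H$ over the last $n-j$ columns
depends on $v$ only through its length; call it $\phi(\|v\|)$. Polar coordinates
give
\[
\int_{\C^{n-j+1}}\phi(\|v\|)\,dv
=\frac{\pi^{n-j}}{(n-j)!}\int_{\C}\phi(|t_j|)\,|t_j|^{2(n-j)}\,dt_j .
\]
Thus we may replace $v$ by $(t_j,0,\dots,0)$ at the cost of a constant and the
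factor $|t_j|^{2(n-j)}$. Doing this for $j=1,\dots,n$ proves \eqref{eq:QR}.
\qed

\medskip
\noindent{\bf Proof of the Schur formula \eqref{eq:Schur}:}
Let $\cL$ be the affine space of lower triangular matrices with unit diagonal.
Consider the polynomial map $\Psi(L,T)=LTL^{-1}$ from $\cL\times\cT$ to $\cM$.
Both spaces have complex dimension $n^2$.

\smallskip
\noindent{\bf Step 1:} \emph{The real Jacobian of $\Psi$ is $|\Delta(t)|^2$.}
With $K=L^{-1}dL$, which is strictly lower triangular,
\[
d\Psi=L\,(KT-TK+dT)\,L^{-1}.
\]
The map $dL\mapsto K$ and conjugation by $L$ have determinant $1$. For $i>j$,
the $(i,j)$ entry of $KT-TK+dT$ is $(t_j-t_i)K_{ij}$ plus multiples of entries
of $K$ farther from the diagonal. For $i\le j$, it is $dT_{ij}$ plus multiples
of entries of $K$. This system is triangular, so the complex Jacobian is
$\pm\Delta(t)$.

\smallskip
\noindent{\bf Step 2:} \emph{Almost every $Y$ has exactly $n!$ preimages.}
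Almost every $Y$ has distinct eigenvalues. Order them, and let $S$ be a matrix
of eigenvectors in that order. Then $L^{-1}YL$ is upper triangular, with the
eigenvalues in that order on its diagonal, if and only if $L^{-1}S$ is upper
triangular. If no minor of $S$ vanishes, Gaussian elimination gives exactly one
such $L\in\cL$ for each of the $n!$ orders.

Let $E$ be the set of $Y$ with distinct eigenvalues for which some minor of $S$
vanishes, and let $G$ be a Ginibre matrix. Since $GS$ is an eigenvector matrix
of $GYG^{-1}$, we have $\mathbf P(GYG^{-1}\in E)=0$ for every $Y$. Conjugation
preserves Lebesgue measure, so integrating over $Y$ shows that $E$ is null.

\smallskip
\noindent{\bf Step 3:} By Steps 1 and 2 and the change of variables formula with
multiplicities,
\[
n!\int_{\cM}H(Y)\,dY=\int_{\cL}\int_{\cT}H(LTL^{-1})\,|\Delta(t)|^2\,dT\,dL .
\]
Write $L=QR$ with $Q$ unitary and $R$ upper triangular, so that
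$H(LTL^{-1})=H(RTR^{-1})$. The map $T\mapsto RTR^{-1}$ is a linear automorphism
of $\cT$ that preserves the diagonal. The inner integral therefore equals
$\kappa(L)\int_{\cT}H(T)|\Delta(t)|^2\,dT$, where $\kappa(L)>0$ does not depend
on $H$. This is \eqref{eq:Schur} with $b_n=\frac1{n!}\int_{\cL}\kappa(L)\,dL$,
and taking $H(Y)=e^{-\|Y\|^2}$ shows that $b_n$ is finite.
\qed

\end{document}
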